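\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bL{\mathbb{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cW{\mathcal{W}}
\newcommand\cD{\mathcal{D}}
\newcommand\frH{\mathfrak{H}}
\newcommand\one{\mathbf{1}}
\newcommand\osc{\operatorname{osc}}
\newcommand\aint{-\hspace{-0.38cm}\int}

\begin{document}

\title{A short proof of the weighted $L_p$-theory for parabolic PDEs\\ with BMO coefficients on $C^1$-domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
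We give a short proof of the theorem of K.-H. Kim and K. Lee on the solvability, in weighted Sobolev spaces, of parabolic equations with VMO or small BMO coefficients on $C^1$ domains. The boundary is handled by two integrations by parts in the domain itself. No weighted sharp function estimate, flattening of the boundary or earlier weighted solvability theorem is used. All $p\in(1,\infty)$ and the full range of weights are covered. The initial data belong to the exact trace space, which contains the original class if $p\geq2$ and corrects it if $p<2$.
\end{abstract}

\section{Introduction}

The subject of this article is the problem
\begin{equation}\label{pde}
u_t=Lu+f\ \text{ in }(0,T)\times\cO,\qquad u(0)=u_0,\qquad Lu:=a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu,
\end{equation}
with zero lateral boundary values, where $\cO$ is a half space or a bounded $C^1$ domain. Let $\rho(x)=\operatorname{dist}(x,\partial\cO)$ and
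\begin{equation}\label{range}
1<p<\infty,\qquad d-1<\theta<d-1+p.
\end{equation}
Kim and Lee \cite{KL} proved that \eqref{pde} is uniquely solvable and that, if $u_0=0$,
\begin{equation}\label{intro est}
\int_0^T\!\!\int_\cO\big(|\rho^{-1}u|^p+|u_x|^p+|\rho u_{xx}|^p+|\rho u_t|^p\big)\rho^{\theta-d}\,dxdt\leq N\int_0^T\!\!\int_\cO|\rho f|^p\rho^{\theta-d}\,dxdt .
\end{equation}
The finiteness of the left side encodes the boundary condition. The matrix $a=(a^{ij})$ is only measurable in $t$ and is VMO in $x$ in the interior. Near $\partial\cO$ its mean oscillation has to be small on balls $B_r(x)$ with $r\leq\kappa\rho(x)$, and $\rho|b|+\rho^2|c|$ has to be small. Such weights are needed for stochastic PDEs, whose solutions have derivatives that blow up at the boundary. The range \eqref{range} cannot be enlarged even for the heat equation (see \cite{KrL}).

The unweighted theory with VMO coefficients goes back to \cite{CFL,BC}, and measurability in time was allowed by Krylov \cite{Kr07}. The weighted theory was developed in \cite{Kr99} for the half space and in \cite{KK} for continuous coefficients on $C^1$ domains. The proof in \cite{KL} uses all of \cite{Kr07,Kr99,KK}. It adds boundary estimates of higher derivatives, weighted Poincar\'e inequalities, a weighted sharp function estimate for $u_{xx}$, weighted Fefferman--Stein and Hardy--Littlewood theorems, and a flattening of the boundary. Dong and Kim \cite{DK15} later treated a larger class of coefficients on the half space. They estimate the mean oscillation of $u_x$ instead of $u_{xx}$, and again use weighted sharp and maximal functions.

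We follow an older scheme of Krylov \cite{Kr99}. One bounds the derivatives of $u$ in terms of $u$ and $f$ by interior estimates. One then bounds $u$ by testing the equation with $|u|^{p-2}u$ times a power of $\rho$ and using Hardy's inequality. The work closest to ours is \cite{Kr09}, where this scheme is applied directly to divergence form equations with VMO coefficients on the half space. There the full range of $\theta$ is reached under the extra assumption that $a^{i1}+a^{1i}$ has small \emph{pointwise} oscillation. The scheme is also used in \cite[Section 3]{DK15} for model coefficients, and in \cite{Kim,Seo} on non-smooth domains.

Our contribution consists of two observations which make this scheme prove the whole theorem of \cite{KL}. First, smooth $a$ at the scale $\rho$ by a Whitney partition of unity before integrating by parts. Every resulting error contains the factor $|u|^{p-1}$, which has integrability to spare by the Sobolev inequality. Hence smallness of the oscillation \emph{in the mean} is enough (Lemma \ref{smoothing}). Second, all that the computation needs from the domain is one smooth vector field close to the unit normal (Lemma \ref{energy}). Existence then follows from the a priori estimate by a standard duality argument.

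Apart from textbook facts we quote one result, the unweighted estimate on the whole space (Theorem \ref{whole}). Estimates of this kind are also quoted without proof in \cite{KL} and \cite{DK15}. We use it only for the interior estimate of Lemma \ref{interior}, which holds for every open set and every $\theta\in\bR$ and so carries no information about the boundary.

One point in the statement of \cite{KL} has to be corrected. If $p<2$, the class of initial data used there contains functions for which no solution exists (Remark \ref{data}). On bounded domains our theorem covers every $u_0$ for which a solution can exist.

Section 2 contains the function spaces and the quoted estimate. Two local estimates are proved in Section 3, and the a priori estimate and solvability in Section 4. The theorems of \cite{KL} on the half space and on $C^1$ domains are deduced in Sections 5 and 6.

Our notation is as follows. We put $Q_r(t,x)=(t,t+r^2)\times B_r(x)$, write $u_x$ and $u_{xx}$ for the spatial gradient and Hessian, and sum over repeated indices $i,j$. A barred integral is an average, and $A\sim B$ means $N^{-1}A\leq B\leq NA$. Condition \eqref{range} is always in force. The coefficients are real measurable functions on $\bR\times\cO$, and for some $0<\delta\leq1\leq K$,
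\begin{equation}\label{ell}
\delta|\xi|^2\leq a^{ij}(t,x)\xi^i\xi^j\leq K|\xi|^2,\qquad\xi\in\bR^d.
\end{equation}
We take $a$ symmetric, since symmetrizing neither changes $L$ nor increases oscillations. Numbered statements in \cite{KL,DK11,DK15} refer to the arXiv versions.

\section{Preliminaries: function spaces and an estimate on $\bR^d$}

In Sections 2--4, $\cO\neq\bR^d$ is any nonempty open set. Let $\bL_{p,\theta}(T)=L_p((0,T)\times\cO,\rho^{\theta-d}dxdt)$, and let $\frH^2_{p,\theta}(T)$ be the space of functions with finite norm
$$
\|u\|_{\frH^2_{p,\theta}(T)}=\big\|\,\rho^{-1}|u|+|u_x|+\rho|u_{xx}|+\rho|u_t|\,\big\|_{\bL_{p,\theta}(T)}.
$$
Up to equivalence this is the norm of \cite{KL}, except that there the norm of the datum $u(0)$ is added.

Fix a smooth partition of unity $\{\xi_n\}_{n\in\bZ}$ on $\cO$ such that $\xi_n=0$ unless $e^{n-1}<\rho<e^{n+1}$, and $|D^l\xi_n|\leq N(d,l)e^{-ln}$. For a function space $X$ on $\bR^d$ consider the norm
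$$
\Big(\sum_ne^{n(\theta+2-p)}\|(\xi_nu_0)(e^n\cdot)\|_X^p\Big)^{1/p}.
$$
The Bessel potential space $X=H^{2-2/p}_p$ gives the space $U^2_{p,\theta}$ of initial data used in \cite{KL} (see \cite{Lo} for the independence of the cut-offs). The Besov space $X=B^{2-2/p}_{p,p}$ gives a space which we call $V^2_{p,\theta}$. It is used for the same purpose in \cite{Seo}.

\begin{lemma}\label{trace}
(i) For any $u_0\in V^2_{p,\theta}$ there is $v\in\frH^2_{p,\theta}(\infty)$ with $v(0)=u_0$ and $\|v\|_{\frH^2_{p,\theta}(\infty)}\leq N(d,p,\theta)\|u_0\|_{V^2_{p,\theta}}$.

(ii) If $\cO$ is bounded and $u\in\frH^2_{p,\theta}(T)$, then $u(0)\in V^2_{p,\theta}$.
\end{lemma}

\begin{proof}
By the classical trace theorem \cite[Sections 1.8 and 2.4]{Tr}, for $\tau\in(0,\infty]$ the map $w\mapsto w(0)$ is bounded from $W^{1,2}_p((0,\tau)\times\bR^d)$ onto $B^{2-2/p}_{p,p}$. Also, if $w$ is supported where $\rho\sim e^n$, then
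$$
\|w\|^p_{\frH^2_{p,\theta}(T)}\sim e^{n(\theta+2-p)}\|w(e^{2n}\cdot,e^n\cdot)\|^p_{W^{1,2}_p((0,e^{-2n}T)\times\bR^d)} .
$$
For (i), extend $(\xi_nu_0)(e^n\cdot)$ to $v_n\in W^{1,2}_p((0,\infty)\times\bR^d)$ with comparable norm, and take
$$
v(t,x)=\sum_n(\xi_{n-1}+\xi_n+\xi_{n+1})(x)\,v_n(e^{-2n}t,e^{-n}x).
$$
For (ii), take $w=\xi_nu$ and sum over $n$, noting that $e^{-2n}T$ is bounded away from zero for those $n$ with $\xi_n\not\equiv0$.
\end{proof}

\begin{remark}\label{data}
Put $s=2-2/p$. If $p\geq2$, then $H^s_p\subset B^s_{p,p}$ (see \cite[Section 2.3]{Tr}), so $U^2_{p,\theta}\subset V^2_{p,\theta}$ continuously. If $p<2$, the inclusions are reversed and strict. Indeed, for $0\not\equiv\eta\in C_0^\infty(\cO)$ let
$$
u_0(x)=\eta(x)\sum_{j\geq1}j^{-1/p}2^{-js}\cos(2^jx^1).
$$
Since $(j^{-1/p})\in\ell_2\setminus\ell_p$, the Littlewood--Paley descriptions of the two spaces give $u_0\in H^s_p\setminus B^s_{p,p}$. Thus $u_0\in U^2_{p,\theta}$, but by the trace theorem it is not the initial value of any function in $\frH^2_{p,\theta}(T)$.
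\end{remark}

For $Q=Q_r(t,x)$ define
$$
\osc(a,Q)=r^{-2}\int_t^{t+r^2}\aint_{B_r(x)}\aint_{B_r(x)}|a(s,y)-a(s,z)|\,dydzds .
$$
As in \cite{KL}, $\osc^\theta(a,Q)$ is the same quantity with both averages taken with respect to $\rho^{\theta-d+p}dx$. For $S\in(0,\infty]$ and $\kappa\in(0,1)$ put
$$
a^{\#(\theta)}_{S,\kappa}=\sup\big\{\osc^\theta(a,Q_r(t,x)):\ t\in\bR,\ x\in\cO,\ r\leq\kappa\rho(x),\ B_r(x)\subset\{\rho\leq S\}\big\}.
$$
If $r\leq\rho(x)/2$, then $\rho$ varies on $B_r(x)$ by a factor of at most $3$, and hence
\begin{equation}\label{compare}
\osc(a,Q_r(t,x))\leq N_0\osc^\theta(a,Q_r(t,x)),\qquad N_0=N_0(d,p,\theta)\geq1.
\end{equation}
On the half space, \cite{KL} defines $\osc^\theta$ with $(x^1-r,x^1+r)\times\{|y'-x'|<r\}$ in place of $B_r(x)$. This set contains $B_r(x)$ and has comparable volume, so \eqref{compare}, which is all we use, holds with either definition.

The following is the estimate of Krylov \cite{Kr07} in its small BMO form. It is Theorem 2.3(i) of \cite{DK11} for one second-order equation, with $\lambda=\lambda_0+1$.

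\begin{theorem}\label{whole}
There is $\varepsilon_*=\varepsilon_*(d,p,\delta,K)\in(0,1)$ with the following property. Let $a$ satisfy \eqref{ell} on $\bR^{d+1}$, let $r_*\in(0,1]$, and suppose that $\osc(a,Q_r(t,x))\leq\varepsilon_*$ for all $(t,x)$ and $r\leq r_*$. Then for any $T$ and $v\in W^{1,2}_p((-\infty,T)\times\bR^d)$,
$$
\|v\|_{W^{1,2}_p}\leq N(d,p,\delta,K,r_*)\big(\|v_t-a^{ij}v_{x^ix^j}\|_{L_p}+\|v\|_{L_p}\big),
$$
where the norms are taken over $(-\infty,T)\times\bR^d$.
\end{theorem}

\section{Some local estimates on Whitney cylinders}

In this section and the next we fix $T<\infty$, $\kappa\in(0,1/2]$ and $R\in(0,\infty]$, and work with the truncated distance
$$
h=\min(\rho,R).
$$
Later $R$ will be infinite for the half space and small for a bounded domain.

\begin{assumption}\label{A}
The following hold with a constant $\varepsilon\in(0,1)$.
\begin{itemize}
\item[(i)] $\osc(a,Q_r(t,x))\leq\varepsilon$ whenever $t\in\bR$, $x\in\cO$ and $r\leq\kappa h(x)$.
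\item[(ii)] $h|b|+h^2|c|\leq\varepsilon$.
\item[(iii)] There is $\nu\in C^1(\cO;\bR^d)$ such that $|\nu|\leq1$ and $h|\nu_x|\leq\varepsilon$ in $\cO$, and $|\nu-\rho_x|\leq\varepsilon$ a.e.\ in $\{\rho<R\}$.
\end{itemize}
\end{assumption}

Put $\mu=(d-1+p-\theta)/p$, so that the condition on $\theta$ in \eqref{range} reads $0<\mu<1$. Define
$$
dm=h^{-1-p\mu}\,dxdt,\qquad \|g\|_T=\|g\|_{L_p((0,T)\times\cO,m)},\qquad U=|u|+h|u_x|+h^2|u_{xx}|+h^2|u_t| .
$$
Let $\cW_{p,\mu}$ be the Banach space of functions $u$ with $u(0)=0$ and finite norm $\|U\|_T$. We extend them by zero to $t<0$. Unless stated otherwise, integrals are taken over $(0,T)\times\cO$, and constants $N$ in Sections 3 and 4 depend only on $d,p,\theta,\delta,K,\kappa$. In particular they do not depend on $\varepsilon$, $R$, $T$ or $\cO$.

We use the usual Whitney covering. The function $r(x)=\kappa h(x)/8$ has Lipschitz constant at most $1/16$. Choose a maximal disjoint family of balls $B_{r(x_k)/8}(x_k)$ with $x_k\in\cO$, and put $r_k=r(x_k)$ and $B_k=B_{r_k}(x_k)$. By maximality the concentric balls $\frac12B_k$ cover $\cO$. On $4B_k$ we have $|h-h(x_k)|\leq h(x_k)/4$, so $h\sim r_k$ there. Comparing volumes, we see that the balls $4B_k$ have overlap at most $N(d)$. Hence there are nonnegative $\zeta_k\in C_0^\infty(B_k)$ with
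$$
\sum_k\zeta_k=1\ \text{ in }\cO,\qquad r_k|\zeta_{kx}|+r_k^2|\zeta_{kxx}|\leq N .
$$
We cut $(-\infty,T)\times B_k$ into the cylinders
$$
Q_{kl}=(T-(l+1)r_k^2,\,T-lr_k^2)\times B_k,\qquad l=0,1,\dots
$$

Let $\cD$ be the set of smooth functions on $[0,T]\times\cO$ which vanish near $t=0$ and for $x$ outside a compact subset of $\cO$. This set is dense in $\cW_{p,\mu}$. Indeed, $u\sum_{k\leq n}\zeta_k\to u$ in $\cW_{p,\mu}$ by dominated convergence, and one then mollifies with a kernel supported in $\{t>0\}$.

The first lemma is the standard localization (cf.\ \cite{Kr99,Kr09,DK15}).

\begin{lemma}\label{interior}
Let Assumption \ref{A}(i),(ii) hold with $\varepsilon\leq\varepsilon_*/2$. If $u\in\cW_{p,\mu}$ and $f=u_t-Lu$, then
$$
\|U\|_T\leq N\big(\|h^2f\|_T+\|u\|_T\big).
$$
\end{lemma}

\begin{proof}
Fix $k$ and take $\eta\in C_0^\infty(2B_k)$ with $0\leq\eta\leq1$, $\eta=1$ on $B_k$ and $|\eta_x|\leq2/r_k$. The matrix $\hat a=\eta a+(1-\eta)\mathrm{Id}$ satisfies \eqref{ell} on $\bR^{d+1}$. A ball of radius $r\leq r_k$ which meets $2B_k$ lies in $4B_k$, and Assumption \ref{A}(i) applies to it. Hence, for a suitable $r_*=r_*(d,p,\delta,K)\in(0,1]$,
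$$
\osc(\hat a,Q_r(t,x))\leq\varepsilon+N(d,K)\,r/r_k\leq\varepsilon_*\qquad\text{for all }(t,x)\in\bR^{d+1},\ r\leq r_*r_k .
$$
The function $v=\zeta_ku$ satisfies
$$
v_t-\hat a^{ij}v_{x^ix^j}=\zeta_k(f+b^iu_{x^i}+cu)-2a^{ij}\zeta_{kx^i}u_{x^j}-a^{ij}\zeta_{kx^ix^j}u .
$$
Theorem \ref{whole}, after parabolic scaling by $r_k$, therefore gives
$$
\int_0^T\!\!\int_{B_k}\zeta_k^pU^p\,dxdt\leq N\int_0^T\!\!\int_{B_k}\big(|h^2f|^p+|r_ku_x|^p+|u|^p\big)\,dxdt .
$$
By the interpolation inequality on a ball, for any $\tau>0$,
$$
\int_{B_k}|r_ku_x|^p\,dx\leq\tau\int_{B_k}|r_k^2u_{xx}|^p\,dx+N(\tau)\int_{B_k}|u|^p\,dx.
$$
We multiply by $r_k^{-1-p\mu}$, sum over $k$ and use $\sum_k\zeta_k^p\geq1/N$ to get
$$
\|U\|_T^p\leq N\|h^2f\|_T^p+N\tau\|U\|_T^p+N(\tau)\|u\|_T^p .
$$
It remains to choose $\tau$ so that $N\tau\leq1/2$.
\end{proof}

The second lemma allows us to integrate by parts as if $a$ did not depend on $x$.

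\begin{lemma}\label{smoothing}
Let Assumption \ref{A}(i) hold and put $\sigma=\frac{p-1}{p(d+1)}$. There is a symmetric matrix $A(t,x)$, smooth in $x$ and satisfying \eqref{ell} and $h|A_x|\leq N$, such that for all $u\in\cW_{p,\mu}$,
$$
\int\big(|a-A|+h|A_x|\big)\,|u|^{p-1}U\,dm\leq N\varepsilon^\sigma\|U\|_T^p .
$$
\end{lemma}

\begin{proof}
Let $a_k(t)$ be the average of $a(t,\cdot)$ over $B_k$, and set $A=\sum_k\zeta_ka_k$. Since $\sum_k\zeta_k=1$ and $\sum_k\zeta_{kx}=0$, we have $A-a=\sum_k\zeta_k(a_k-a)$ and $A_x=\sum_k\zeta_{kx}(a_k-a)$. Hence
\begin{equation}\label{omega}
|a-A|+h|A_x|\leq N\sum_k\one_{B_k}|a-a_k| .
\end{equation}
Let $Q=Q_{kl}$ and $q=p(d+1)/d$. Since $1/p-1/q<1/(d+1)$, the Sobolev embedding $W^1_p\subset L_q$ holds on the unit cylinder of $\bR^{d+1}$. After parabolic scaling it gives
$$
\Big(\aint_Q|u|^q\,dxdt\Big)^{1/q}\leq N\Big(\aint_Q(|u|+r_k|u_x|+r_k^2|u_t|)^p\,dxdt\Big)^{1/p}\leq N\Big(\aint_QU^p\,dxdt\Big)^{1/p}.
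$$
Since $a$ is bounded,
$$
\aint_Q|a-a_k|^{1/\sigma}\,dxdt\leq N\aint_Q|a-a_k|\,dxdt\leq N\osc(a,Q)\leq N\varepsilon .
$$
As $\sigma+\frac{p-1}q+\frac1p=1$, H\"older's inequality yields
$$
\int_Q|a-a_k|\,|u|^{p-1}U\,dxdt\leq N\varepsilon^\sigma\int_QU^p\,dxdt .
$$
Now multiply by $r_k^{-1-p\mu}$, sum over $k$ and $l$, and use \eqref{omega}.
\end{proof}

\section{A priori estimate and solvability}

For $x$-independent coefficients on the half space, the next computation is that of \cite[Section 6]{Kr99} (see also \cite[Proposition 3.3]{DK15}).

\begin{lemma}\label{energy}
Let Assumption \ref{A} hold, $u\in\cD$, $f=u_t-Lu$ and $Y(t)=\int_\cO|u(t,x)|^ph^{1-p\mu}\,dx$. Then
\begin{equation}\label{en}
\frac1pY(T)+\delta\mu(1-\mu)\|u\|_T^p\leq\|u\|_T^{p-1}\|h^2f\|_T+N\varepsilon^\sigma\|U\|_T^p+N\|u\one_{\rho\geq R}\|_T^{p-1}\|U\|_T .
\end{equation}
\end{lemma}

\begin{proof}
Take $A$ from Lemma \ref{smoothing}. We denote by $E$ any quantity such that
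$$
|E|\leq N\int\big(|a-A|+h|A_x|+\varepsilon+\one_{\rho\geq R}\big)|u|^{p-1}U\,dm .
$$
By Lemma \ref{smoothing} and H\"older's inequality, $|E|$ is bounded by the last two terms of \eqref{en}. The function $h$ is $1$-Lipschitz and $|\rho_x|=1$ a.e., so Assumption \ref{A}(iii) gives
\begin{equation}\label{nu}
|h_x-\nu|+h|\nu_x|+(1-|\nu|^2)\leq N(\varepsilon+\one_{\rho\geq R})\quad\text{a.e.}
\end{equation}
Thus, at the cost of a term $E$, below we may replace $h_x$ by $\nu$ and drop the derivatives of $A$ and $\nu$. Write $\langle\xi,\eta\rangle=A^{ij}\xi^i\eta^j$, $\phi=|u|^{p-2}u$, and
$$
J_0=\int|u|^p\langle\nu,\nu\rangle\,dm,\qquad
J_1=\int\phi\,\langle\nu,hu_x\rangle\,dm,\qquad
J_2=\int_{\{u\neq0\}}|u|^{p-2}\langle hu_x,hu_x\rangle\,dm .
$$

Multiply the equation by $\phi h^{1-p\mu}$ and integrate. The terms with $a-A$, $b$ and $c$ are of type $E$, so
\begin{equation}\label{e1}
\frac1pY(T)-\int\phi\,h^{1-p\mu}A^{ij}u_{x^ix^j}\,dxdt=\int\phi\,h^2f\,dm+E .
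\end{equation}
The first integration by parts gives
\begin{equation}\label{e2}
\begin{split}
-\int\phi\,h^{1-p\mu}A^{ij}u_{x^ix^j}\,dxdt&\geq(p-1)J_2+\int\phi\,u_{x^j}(h^{1-p\mu}A^{ij})_{x^i}\,dxdt\\
&=(p-1)J_2+(1-p\mu)J_1+E .
\end{split}
\end{equation}
To justify this for all $p>1$, integrate by parts with $\phi_\tau(u)$ in place of $\phi$, where $\phi_\tau(s)=s(s^2+\tau)^{(p-2)/2}$, and let $\tau\downarrow0$. Since $\phi_\tau'\geq0$ and $\phi'_\tau(s)\to(p-1)|s|^{p-2}$ for $s\neq0$, Fatou's lemma gives \eqref{e2} and shows that $J_2<\infty$.

Since $p\phi u_x=(|u|^p)_x$, the second integration by parts gives
\begin{equation}\label{e3}
J_1=-\frac1p\int|u|^p\,(h^{-p\mu}A^{ij}\nu^i)_{x^j}\,dxdt=\mu J_0+E .
\end{equation}
Expanding $\langle hu_x-\mu u\nu,\,hu_x-\mu u\nu\rangle\geq0$ and using \eqref{e3}, we obtain Hardy's inequality in the form
$$
J_2\geq2\mu J_1-\mu^2J_0=\mu^2J_0+E .
$$
Therefore the right side of \eqref{e2} is at least
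$$
\big[(p-1)\mu^2+(1-p\mu)\mu\big]J_0+E=\mu(1-\mu)J_0+E .
$$
Finally, $J_0\geq\delta\|u\|_T^p+E$ by \eqref{ell} and \eqref{nu}. Inserting these bounds in \eqref{e1} and applying H\"older's inequality to the term with $f$, we get \eqref{en}.
\end{proof}

\begin{theorem}\label{general}
There is $\varepsilon_0=\varepsilon_0(d,p,\theta,\delta,K,\kappa)\in(0,1)$ such that the following is true if Assumption \ref{A} holds with $\varepsilon=\varepsilon_0$. For any $f$ with $\|h^2f\|_T<\infty$, the equation $u_t=Lu+f$ has a unique solution $u\in\cW_{p,\mu}$, and
\begin{equation}\label{apriori}
\|U\|_T\leq Ne^{NT/R^2}\|h^2f\|_T .
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1.} We prove \eqref{apriori} for $u\in\cW_{p,\mu}$ and $f=u_t-Lu$, which also gives uniqueness. By density we may assume that $u\in\cD$. Let $\varepsilon\leq\varepsilon_*/2$. Since $\mu(1-\mu)>0$, Lemma \ref{energy}, Young's inequality and Lemma \ref{interior} give
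$$
Y(T)+\|U\|_T^p\leq N\|h^2f\|_T^p+N_1\varepsilon^\sigma\|U\|_T^p+N\|u\one_{\rho\geq R}\|_T^{p-1}\|U\|_T .
$$
Choose $\varepsilon_0\leq\varepsilon_*/2$ with $N_1\varepsilon_0^\sigma\leq1/2$. Using Young's inequality again, and the fact that $h=R$ on $\{\rho\geq R\}$, we get
$$
Y(T)+\|U\|_T^p\leq N\|h^2f\|_T^p+N\|u\one_{\rho\geq R}\|_T^p\leq N\|h^2f\|_T^p+NR^{-2}\int_0^TY(t)\,dt .
$$
The same holds with any smaller time in place of $T$, so Gronwall's inequality yields \eqref{apriori}.

\textbf{Step 2.} We prove existence. The operators $sL+(1-s)\Delta$, $0\leq s\leq1$, satisfy \eqref{ell} and Assumption \ref{A}. By Step 1 and the method of continuity, it suffices to show that $\partial_t-\Delta$ maps $\cW_{p,\mu}$ onto $\{f:\|h^2f\|_T<\infty\}$. Its range is closed by Step 1. A bounded functional which vanishes on the range has the form $f\mapsto\int fg\,dxdt$, where
$$
\int|g|^{p'}h^{-1-p'(1-\mu)}\,dxdt<\infty,\qquad p'=\frac p{p-1}.
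$$
This is the weight associated with the pair $(p',1-\mu)$, and $0<1-\mu<1$. We decrease $\varepsilon_0$ so that Step 1 applies to this pair too.

Put $w(t,x)=g(T-t,x)$ for $0<t<T$, and $w=0$ for $t\leq0$. We have $\int(\varphi_t-\Delta\varphi)g\,dxdt=0$ for all $\varphi\in C_0^\infty((0,\infty)\times\cO)$. This means that $w_t=\Delta w$ in $(-\infty,T)\times\cO$ in the sense of distributions. Hence $w$ is smooth, and the classical derivative estimates for caloric functions \cite[Section 2.3.3]{Ev} give
$$
\int_{Q_{kl}}\big(r_k|w_x|+r_k^2|w_{xx}|+r_k^2|w_t|\big)^{p'}dxdt\leq N\int_{T-(l+4)r_k^2}^{T-lr_k^2}\int_{2B_k}|w|^{p'}dxdt .
$$
Multiplying by $r_k^{-1-p'(1-\mu)}$ and summing over $k$ and $l$, we find that $w\in\cW_{p',1-\mu}$. Step 1 now gives $w=0$. Thus $g=0$, and the range is the whole space.
\end{proof}

\begin{corollary}\label{cor}
Let Assumption \ref{A} hold with $\varepsilon=\varepsilon_0$, and let $\rho\leq Mh$ for a constant $M$. Then for any $f\in\rho^{-1}\bL_{p,\theta}(T)$ and $u_0\in V^2_{p,\theta}$, problem \eqref{pde} has a unique solution $u\in\frH^2_{p,\theta}(T)$, and
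\begin{equation}\label{final}
\|u\|_{\frH^2_{p,\theta}(T)}\leq N\big(\|\rho f\|_{\bL_{p,\theta}(T)}+\|u_0\|_{V^2_{p,\theta}}\big),
\end{equation}
where $N=N(d,p,\theta,\delta,K,\kappa,M,T/R^2)$.
\end{corollary}

\begin{proof}
Since $h\sim\rho$ and $-1-p\mu=\theta-d-p$, we have $\|U\|_T\sim\|u\|_{\frH^2_{p,\theta}(T)}$ and $\|h^2f\|_T\sim\|\rho f\|_{\bL_{p,\theta}(T)}$. Take $v$ from Lemma \ref{trace}(i). The equation for $u-v$ has zero initial value and free term $f+Lv-v_t$, and $\|h^2(Lv-v_t)\|_T\leq N\|u_0\|_{V^2_{p,\theta}}$. Now apply Theorem \ref{general}.
\end{proof}

\section{$L_p$-theory on the half space}

The following is Theorem 6.6 of \cite{KL}, with initial data as explained in Remark \ref{data}. Here $\kappa$ is arbitrary, whereas in \cite{KL} it has to be close to $1$.

\begin{theorem}\label{half}
Let $\cO=\{x^1>0\}$, $T\in(0,\infty]$ and $\kappa\in(0,1)$. There are constants $\varepsilon_1,N>0$, depending only on $d,p,\theta,\delta,K,\kappa$, such that the following hold if $\rho|b|+\rho^2|c|\leq\varepsilon_1$, $f\in\rho^{-1}\bL_{p,\theta}(T)$ and $u_0\in V^2_{p,\theta}$.

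(i) If $a^{\#(\theta)}_{\infty,\kappa}\leq\varepsilon_1$, then \eqref{pde} has a unique solution $u\in\frH^2_{p,\theta}(T)$, and \eqref{final} holds.

(ii) If $u\in\frH^2_{p,\theta}(T)$ solves \eqref{pde} and vanishes for $x^1\geq S$, then \eqref{final} holds provided only that $a^{\#(\theta)}_{2S,\kappa}\leq\varepsilon_1$.
\end{theorem}

\begin{proof}
Decreasing $\kappa$ weakens the hypotheses, so we may assume that $\kappa\leq1/2$. Take $\varepsilon_1=\varepsilon_0/N_0$, $R=\infty$ and $\nu=(1,0,\dots,0)$.

(i) By \eqref{compare}, Assumption \ref{A} holds with $\varepsilon=\varepsilon_0$. Corollary \ref{cor} with $M=1$ gives the result for finite $T$, with $N$ independent of $T$. By uniqueness the solutions for different $T$ agree, and we may let $T\to\infty$.

(ii) In the proof of Corollary \ref{cor} replace $v$ by $\chi(x^1/S)v$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[5/4,\infty)$. This keeps the initial value and increases the norm by at most a factor independent of $S$. Now $u-v$ can be approximated by functions in $\cD$ vanishing for $x^1\geq3S/2$. For such functions, Lemmas \ref{interior} and \ref{smoothing} use Assumption \ref{A}(i) only inside those $4B_k$ for which $B_k$ meets $\{x^1<3S/2\}$. Since $r_k\leq x_k^1/16$, these balls lie in $\{x^1<2S\}$. Thus Step 1 of the proof of Theorem \ref{general} applies.
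\end{proof}

\section{$L_p$-theory on bounded $C^1$ domains}

Let $\cO$ be a bounded $C^1$ domain, so that its inward unit normal $\mathbf n$ is continuous on $\partial\cO$. Put $\cO_S=\{x\in\cO:\rho(x)>S\}$. As in \cite{KL}, $a$ is called VMO in $\cO_S$ if
$$
\lim_{r\to0}\,\sup\big\{\osc(a,Q_r(t,x)):\ t\in\bR,\ B_r(x)\cap\cO_S\neq\emptyset\big\}=0 .
$$
We can now prove the main theorem of Kim and Lee \cite[Theorem 7.7]{KL}.

\begin{theorem}\label{main}
Let $p\in(1,\infty)$, $\theta\in(d-1,d-1+p)$, $T\in(0,\infty)$ and $\kappa\in(0,1)$. There is $\varepsilon_1=\varepsilon_1(d,p,\theta,\delta,K,\kappa)\in(0,1)$ with the following property. Suppose that for every $S>0$ the matrix $a$ is VMO in $\cO_S$ and $b,c$ are bounded in $\bR\times\cO_S$, and that
\begin{equation}\label{hyp}
\lim_{S\to0}a^{\#(\theta)}_{S,\kappa}<\varepsilon_1,\qquad\limsup_{\rho(x)\to0}\,\sup_t\big(\rho(x)|b(t,x)|+\rho^2(x)|c(t,x)|\big)<\varepsilon_1 .
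\end{equation}
Then for any $f\in\rho^{-1}\bL_{p,\theta}(T)$ and $u_0\in V^2_{p,\theta}$, problem \eqref{pde} has a unique solution $u\in\frH^2_{p,\theta}(T)$, and \eqref{final} holds with $N$ independent of $f$ and $u_0$.
\end{theorem}

\begin{remark}
(i) If $p\geq2$, then by Remark \ref{data} the theorem holds with $U^2_{p,\theta}$ in place of $V^2_{p,\theta}$, as stated in \cite{KL}. If $p<2$, it shows together with Lemma \ref{trace}(ii) that a datum $u_0\in U^2_{p,\theta}$ admits a solution exactly when $u_0\in V^2_{p,\theta}$.

(ii) In \cite{KL} the second limit in \eqref{hyp} is zero. The interior boundedness of $b$ and $c$ is not displayed there, but is used in the proof.

(iii) The constant $N$ depends on $d,p,\theta,\delta,K,\kappa,T$, the diameter of $\cO$, and the number $R$ chosen below.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
As before, assume that $\kappa\leq1/2$ and take $\varepsilon_1=\varepsilon_0/N_0$. By \eqref{hyp} we can fix $S>0$ such that $a^{\#(\theta)}_{S,\kappa}\leq\varepsilon_1$, and $\rho|b|+\rho^2|c|\leq\varepsilon_1$ on $\{\rho\leq S\}$. Recall that $\varepsilon_0$ does not depend on $R$. We check the three parts of Assumption \ref{A} with $\varepsilon=\varepsilon_0$ for all small $R$.

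(i) Let $r\leq\kappa h(x)$. If $B_r(x)\subset\{\rho\leq S\}$, then $\osc(a,Q_r(t,x))\leq\varepsilon_0$ by \eqref{compare}. Otherwise $B_r(x)$ meets $\cO_S$. Since $r\leq R$, the VMO condition gives the same bound if $R$ is small.

(ii) On $\{\rho\leq S\}$ use $h\leq\rho$. On $\cO_S$ use $h\leq R$ and the boundedness of $b$ and $c$.

(iii) Extend $\mathbf n$ to a continuous compactly supported field of length at most $1$ and mollify it. This gives $\nu\in C_0^\infty(\bR^d;\bR^d)$ with $|\nu|\leq1$, and $|\nu-\mathbf n|\leq\varepsilon_0/2$ on $\partial\cO$. Take $R$ so small that $R\sup|\nu_x|\leq\varepsilon_0/2$. Then $h|\nu_x|\leq\varepsilon_0$.

Let $\rho$ be differentiable at $x\in\cO$, and let $\bar x$ be a nearest boundary point. The $1$-Lipschitz function $\rho$ decreases with unit speed along the segment from $x$ to $\bar x$, and the ball $B_{\rho(x)}(x)\subset\cO$ touches $\partial\cO$ at $\bar x$. Hence $\rho_x(x)=(x-\bar x)/|x-\bar x|=\mathbf n(\bar x)$. If $\rho(x)<R$, it follows that
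$$
|\nu(x)-\rho_x(x)|\leq|\nu(x)-\nu(\bar x)|+|\nu(\bar x)-\mathbf n(\bar x)|\leq\varepsilon_0 .
$$

Finally, $\rho\leq Mh$ with $M=1+R^{-1}\operatorname{diam}\cO$, and the theorem follows from Corollary \ref{cor}.
\end{proof}

\end{document}
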